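\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Fc}{{\mathcal{F}}}
\newcommand{\Oc}{{\mathcal{O}}}
\newcommand{\ed}{\widehat{E}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}

\numberwithin{equation}{section}

\begin{document}

\title[Tate Resolutions for Segre Embeddings: A Short Proof]{A Short
Proof of the Cox--Materov Theorem on Tate Resolutions for Segre
Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cox and Materov expressed the differentials in the Tate resolution of a
line bundle on the Segre variety $\P^a\times\P^b$ through the toric
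Jacobian and Sylvester forms.  We give a short proof of their theorem.
A comparison argument shows that their complex is the Tate resolution
as soon as its diagonal maps are not null-homotopic.  For the Sylvester
maps this is immediate, and for the Jacobian it reduces to the
nonvanishing of one binomial coefficient.
\end{abstract}


\maketitle

\section{Introduction}

Fix a field $K$ of characteristic $0$, a finite dimensional $K$-vector
space $W$, and the exterior algebra $E = \bigwedge V$ on its dual $V$.
The Bernstein--Gel'fand--Gel'fand correspondence \cite{BGG} attaches to
a coherent sheaf $\Fc$ on $\P(W)$ a minimal exact complex
$T^\bullet(\Fc)$ of free graded $E$-modules, its \emph{Tate
resolution}.  Eisenbud, Fl{\o}ystad and Schreyer \cite{EFS} computed the
terms of this complex, and the linear part of its differential, from the
cohomology of $\Fc$.  The remaining components of the differential are
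called \emph{diagonal}.  They enter into formulas for resultants and
Chow forms \cite{ES}.

Cox \cite{Cox_bez} showed that the diagonal maps for Veronese embeddings
are Bezoutians.  Cox and Materov \cite{CM} then treated
$\Fc = \nu_*\Oc_{\P^a\times\P^b}(k,l)$, where
\[
  \nu : \P^a\times\P^b \longrightarrow \P^{ab+a+b}
\]
is the Segre embedding (some of these resolutions occur earlier in work
of Fl{\o}ystad \cite{Floystad}).  They distinguish three cases:
\begin{align*}
  &\text{Type 1:}\ -a \le k-l \le b,\\
  &\text{Type 2:}\ k-l > b,\\
  &\text{Type 3:}\ k-l < -a.
\end{align*}
Their theorem, restated below as Theorem~\ref{main}, says that the
diagonal maps come from the toric Jacobian in Type~1 and from Sylvester
forms in Types~2 and~3.

The proof in \cite{CM} establishes exactness by examining minimal
generators one differential at a time.  In Type~1 it uses a formula for
the Jacobian in terms of spanning trees, the invariance of the
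hyperdeterminant, and the Cauchy and Pieri formulas for
$\mathrm{SL}_{a+1}\times\mathrm{SL}_{b+1}$.  We know of no other proof.
Later papers relate Tate resolutions to Weyman complexes \cite{CM2} and
develop multigraded versions \cite{EES,BE}.

The proof given here needs none of those tools.  Its only inputs are the
theorem of \cite{EFS} and the cohomology of line bundles on
$\P^a\times\P^b$, both of which are needed to state the result.  There
are two ideas.  First, the proposed complex maps to the Tate resolution,
and the map is a scalar on each linear strand.  So it is an isomorphism
unless the proposed diagonal maps between two strands are
null-homotopic.  Second, a Type~1 diagonal map is a polynomial in two
sets of variables.  Setting the two sets equal and summing with signs
kills every null-homotopic map, but it sends the proposed one to
\[
  \binom{a+b}{a+k-l}\, J,
\]
where $J$ is the toric Jacobian.  This is nonzero exactly when $\Fc$ has
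Type~1.

The formulas for the maps are due to Cox and Materov.  So are the
identities showing that they define a complex, which we shorten by
writing determinants as products in $E$.  Using the known terms of the
resolution to avoid computing kernels is the strategy of
\cite{Cox_bez}.  Materov observed that a resolution with two strands is
a mapping cone \cite[Remark~2.3]{Cox_bez}; see
\cite[Proposition~1.1]{ES2} for a commutative analogue.  Our second idea
is modeled on the classical fact that a Bezoutian becomes the Jacobian
when its two sets of variables are identified \cite{SS,BCRS}.

Section~2 fixes conventions and proves a criterion for recognizing a
Tate resolution.  Section~3 computes the strands for Segre embeddings
and their endomorphisms.  Section~4 defines the diagonal maps and proves
the theorem.

\section{Basic Properties of Tate Resolutions}

\subsection{Free modules over the exterior algebra}
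Give $W$ degree $1$ and $V$ degree $-1$.  We regard $\ext^r V$ as the
space of alternating $r$-forms on $W$ by the rule
\begin{equation}
\label{det}
  (\theta_1\cdots\theta_r)(f_1,\dots,f_r) = \det\big(\theta_i(f_j)\big),
  \qquad \theta_i \in V,\ f_j \in W.
\end{equation}
The bimodule $\ed = \Hom_K(E,K) = \bigwedge W$ is free of rank one as a
left $E$-module.  All maps of $E$-modules will be left linear and of
degree $0$.  For finite dimensional vector spaces $A$ and $B$,
\begin{equation}
\label{canonical}
  \Hom_E(\ed(p)\otimes A,\ed(q)\otimes B)_0 =
  \ext^{p-q}V\otimes\Hom_K(A,B),
\end{equation}
where $\theta\otimes\lambda$ acts by
$z\otimes c \mapsto z\theta\otimes\lambda(c)$.  Thus
$\theta\otimes\lambda$ followed by $\theta'\otimes\lambda'$ is
$\theta\theta'\otimes\lambda'\lambda$.

\subsection{Tate resolutions}
Let $\Fc$ be a nonzero coherent sheaf on $\P(W)$.  The graded
$\Sym\,W$-module $H^i_*(\Fc) = \bigoplus_j H^i(\Fc(j))$ determines a
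complex $R_i$, the \emph{strand of level} $i$, with terms
\[
  R_i^p = \ed(i-p)\otimes H^i(\Fc(p-i)).
\]
Its differential $\partial$, called the \emph{horizontal} map, is
$z\otimes c\mapsto\sum_s ze_s\otimes w_sc$, where $\{e_s\}$ and
$\{w_s\}$ are dual bases of $V$ and $W$.  We use the following result,
which holds over any field.

\begin{theorem}[{\cite[Theorem~4.1]{EFS}}]
\label{efs}
The Tate resolution $(T^\bullet(\Fc),d)$ is a minimal exact complex of
free $E$-modules whose linear part is $\bigoplus_i (R_i,\partial)$.  In
particular, $T^p(\Fc) = \bigoplus_i R_i^p$.
\end{theorem}

Write $d^p_{i,j} : R_i^p\to R_j^{p+1}$ for the components of $d$, and
similarly for other maps.  By \eqref{canonical}, the entries of
$d_{i,j}$ lie in $\ext^{i-j+1}V$.  Hence $d_{i,i} = \partial$, and
minimality gives $d_{i,j} = 0$ for $i<j$.  The $d_{i,j}$ with $i>j$ are
the \emph{diagonal} maps.

\subsection{Recognizing a Tate resolution}
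A \emph{candidate} is a differential $D$ on the modules $T^p(\Fc)$ such
that $D^2 = 0$, $D_{i,i} = \partial$, and $D_{i,j} = 0$ for $i<j$.  We
call $D_{i,j}$ \emph{null-homotopic} if there are maps
$h^p : R_i^p\to R_j^p$ with
\[
  D^p_{i,j} = \partial\circ h^p - h^{p+1}\circ\partial
  \quad\text{for all } p.
\]
Two levels $i>j$ are \emph{adjacent} if $R_i$ and $R_j$ are nonzero and
all strands between them are zero.

\begin{lemma}
\label{criterion}
Suppose that every degree $0$ endomorphism of each module $H^i_*(\Fc)$
is a scalar.  Let $D$ be a candidate such that $D_{i,j}$ is not
null-homotopic for any adjacent levels $i>j$.  Then $(T^\bullet(\Fc),D)$
is isomorphic to the Tate resolution.
\end{lemma}

\begin{proof}
We construct $g^p : T^p(\Fc)\to T^p(\Fc)$ with $d^pg^p = g^{p+1}D^p$ by
descending induction.  For $p\gg0$ only level $0$ occurs, so $D^p = d^p$
and we take $g^p$ to be the identity.  In general,
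$d^{p+1}g^{p+1}D^p = g^{p+2}D^{p+1}D^p = 0$.  Since $d$ is exact and
$T^p(\Fc)$ is free, $g^{p+1}D^p$ lifts through $d^p$ to a map $g^p$.

The entries of $g_{i,j}$ lie in $\ext^{i-j}V$.  So $g$ is triangular,
and $g_{i,i}$ is given by $K$-linear endomorphisms of the spaces
$H^i(\Fc(p-i))$.  The $(i,i)$ component of $dg = gD$ says that these
commute with multiplication by $W$.  Hence $g_{i,i}$ is a scalar $c_i$
independent of $p$, and $c_0 = 1$.

For adjacent levels $i>j$, the $(i,j)$ component of $gD = dg$ is
\[
  c_jD_{i,j} + g_{i,j}\circ\partial = c_i\,d_{i,j} + \partial\circ g_{i,j}.
\]
If $c_j\ne0$ and $c_i = 0$, then $h = g_{i,j}/c_j$ makes $D_{i,j}$
null-homotopic, contrary to hypothesis.  By induction $c_i \ne 0$ for
every nonzero strand, so $g$ is an isomorphism.
\end{proof}

\section{The Strands for Segre Embeddings of $\P^a\times\P^b$}

From now on $X = \P^a\times\P^b$ with $a,b\ge1$, and $n = a+b$.  Let
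$S = K[\bx,\by]$, where $\bx = (x_0,\dots,x_a)$ and
$\by = (y_0,\dots,y_b)$, and let $S_{s,t}$ be the space of forms of
degree $s$ in $\bx$ and $t$ in $\by$.  Take $W = S_{1,1}$, let
$\nu : X\to\P(W)$ be the Segre embedding, and put
$\Fc = \nu_*\Oc_X(k,l)$ with $k,l\in\Z$.

\subsection{The Shape of the Strands}
The only cohomology of $\Oc_{\P^a}(s)$ is $H^0 = S_{s,0}$ and
$H^a \simeq S_{-s-a-1,0}^*$, and likewise for $\P^b$.  By the K\"unneth
formula, $T^p(\Fc)$ is the sum of
\begin{equation}
\label{terms}
\begin{aligned}
  &\ed(n-p)\otimes S^*_{b-k-1-p,\,a-l-1-p} &&\text{at level } n,\\
  &\ed(b-p)\otimes S_{k+p-b,0}\otimes S^*_{0,-l-p-1} &&\text{at level } b,\\
  &\ed(a-p)\otimes S^*_{-k-p-1,0}\otimes S_{0,l+p-a} &&\text{at level } a,\\
  &\ed(-p)\otimes S_{k+p,l+p} &&\text{at level } 0.
\end{aligned}
\end{equation}
Polynomials act on the starred factors by the transpose of
multiplication.

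\begin{lemma}
\label{shape}
In Type 1 the nonzero strands are $R_n$ and $R_0$.  In Types 2 and 3,
set
\[
  (i,\,p^-,\,p^+) = \begin{cases}
  (b,\ b-k-1,\ -l) & \text{in Type 2},\\
  (a,\ a-l-1,\ -k) & \text{in Type 3}.
  \end{cases}
\]
Then the nonzero strands are $R_n$, $R_i$ and $R_0$, and $T^p(\Fc)$
equals $R_n^p$ for $p\le p^-$, $R_i^p$ for $p^-<p<p^+$, and $R_0^p$ for
$p\ge p^+$.
\end{lemma}

\begin{proof}
The four modules in \eqref{terms} are nonzero exactly when, respectively,
\[
  p<\min\{b-k,a-l\},\quad b-k\le p<-l,\quad a-l\le p<-k,\quad
  p\ge\max\{-k,-l\}.
\]
The second range is nonempty exactly in Type~2, where $-k<b-k<-l<a-l$.
The third is nonempty exactly in Type~3, where $-l<a-l<-k<b-k$.
\end{proof}

\begin{remark}
\label{sign}
The duality isomorphisms in \eqref{terms} may be rescaled separately for
each $p$, and the signs of the diagonal maps depend on this choice.  In
Type~1 we rescale the one for $R_n^p$ by $(-1)^{(n+1)p}$, so that
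$\partial$ on $R_n$ is given by $(-1)^{n+1}$ times the transpose of
multiplication.  This normalization is implicit in \cite{CM}.  Without
it, the sign $(-1)^p$ in Theorem~\ref{main} becomes $(-1)^{np}$ and
nothing else changes.
\end{remark}

\subsection{Endomorphisms}
We now check the first hypothesis of Lemma~\ref{criterion}.

\begin{lemma}
\label{scalar}
Every degree $0$ endomorphism $g$ of the module $H^i_*(\Fc)$ is a
scalar.
\end{lemma}

\begin{proof}
For $i = 0$, $g$ is induced by an endomorphism of the associated sheaf
$\Fc$, and $\mathrm{End}(\Fc) = H^0(X,\Oc_X) = K$.  For $i = n$, apply
this to the transpose of $g$, which is an endomorphism of
$H^0_*(\nu_*\Oc_X(b-k-1,a-l-1))$.

By symmetry, only the middle strand of Type~2 remains.  Its module is
\[
  {\textstyle\bigoplus_{s=0}^m}\, S_{s,0}\otimes S^*_{0,m-s},
  \qquad m = k-l-b-1.
\]
The monomial bases show that it is generated by its lowest piece
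$S^*_{0,m}$.  For $P\in S_{m,0}$ and $Q\in S_{0,m}$, the product $PQ$
lies in the image of $\Sym^mW$ and sends $\varphi\in S^*_{0,m}$ to
$\varphi(Q)P$.  Therefore
\[
  \varphi(Q)\,g(P) = (g\varphi)(Q)\,P \quad\text{for all } P,Q,\varphi.
\]
Choosing $\varphi(Q) = 1$ shows that $g$ is a scalar $c$ on $S_{m,0}$.
The same equation then gives $g = c$ on $S^*_{0,m}$, hence everywhere.
\end{proof}

\section{The Diagonal Maps for Segre Embeddings of $\P^a\times\P^b$}

Let $\{e_{ij}\}$ be the basis of $V$ dual to $\{x_iy_j\}$.  We compute
in the ring $E\otimes S$, in which the variables $\bx,\by$ are central
nonzerodivisors.  Put
\[
  \xi = \sum_{i,j}e_{ij}x_iy_j,\qquad
  u_i = \frac{\partial\xi}{\partial x_i} = \sum_je_{ij}y_j,\qquad
  v_j = \frac{\partial\xi}{\partial y_j} = \sum_ie_{ij}x_i.
\]
These elements of $V\otimes S$ anticommute and have square zero, and
\begin{equation}
\label{euler}
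  \xi = {\textstyle\sum_i}\, x_iu_i = {\textstyle\sum_j}\, y_jv_j.
\end{equation}
As maps $W\to S$, they send $f$ to $f$, $\partial f/\partial x_i$ and
$\partial f/\partial y_j$ respectively.

\subsection{Type 1: The Toric Jacobian}
The toric Jacobian \cite{Cox_res,CM} of $f_0,\dots,f_n\in W$ is
\[
  J(f_0,\dots,f_n) = \frac1{x_0y_b}\det\Big(f_r,\
  \frac{\partial f_r}{\partial x_1},\dots,\frac{\partial f_r}{\partial x_a},\
  \frac{\partial f_r}{\partial y_0},\dots,
  \frac{\partial f_r}{\partial y_{b-1}}\Big)_{0\le r\le n}.
\]
Let $\omega = u_1\cdots u_a\,v_0\cdots v_{b-1}$.  By \eqref{det} and
\eqref{euler},
\begin{equation}
\label{jac}
  x_0y_b\,J = \xi\omega = x_0u_0\,\omega = y_bv_b\,\omega.
\end{equation}
In particular $\xi\omega$ is divisible by both $x_0$ and $y_b$, so that
$J\in\ext^{n+1}V\otimes S_{b,a}$.

Write $S\otimes S = K[\bX,\bY,\bx,\by]$, with capital letters for the
first factor.  For $G\in E\otimes S$, let
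$\widetilde G = G(\bX+\bx,\bY+\by)$.  We keep the letter $\xi$ for
$\xi(\bx,\by)$ and put $\Xi = \xi(\bX,\bY)$.

\begin{lemma}
\label{jaclemma}
The element $J$ is nonzero, $Ju_i = Jv_j = 0$ for all $i,j$, and
$\widetilde J\,(\xi-\Xi) = 0$.
\end{lemma}

\begin{proof}
Setting $x_0 = y_b = 1$ and the other variables to $0$ turns $u_0\omega$
into $e_{0b}\cdots e_{ab}\,e_{00}\cdots e_{0,b-1}$, a product of
distinct basis vectors.  So $J\ne0$.  Each $u_i$ and each $v_j$ is a
factor of $u_0\omega$ or of $v_b\omega$, so it annihilates $J$ by
\eqref{jac}.  It follows that all $\widetilde u_i$ and $\widetilde v_j$
annihilate $\widetilde J$, and bilinearity gives
\[
  \xi-\Xi = \xi(\bx,\bY+\by)-\xi(\bX+\bx,\bY) =
  {\textstyle\sum_i}\,x_i\widetilde u_i-
  {\textstyle\sum_j}\,Y_j\widetilde v_j. \qedhere
\]
\end{proof}

Let
$J_{\alpha,\beta}\in\ext^{n+1}V\otimes S_{b-\alpha,a-\beta}\otimes S_{\alpha,\beta}$
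be the part of $\widetilde J$ of bidegree $(\alpha,\beta)$ in
$(\bx,\by)$.  By \eqref{canonical} it is a map
\begin{equation}
\label{jab}
  J_{\alpha,\beta} : \ed(n-p)\otimes S^*_{b-\alpha,a-\beta}
  \longrightarrow \ed(-p-1)\otimes S_{\alpha,\beta}.
\end{equation}
For $(\alpha,\beta) = (k+p+1,l+p+1)$, it goes from $R_n^p$ to
$R_0^{p+1}$.

\subsection{Types 2 and 3: The Sylvester Forms}
The Sylvester forms are
$\delta(f_0,\dots,f_a) = \det(\partial f_r/\partial x_i)$ and
$\delta'(f_0,\dots,f_b) = \det(\partial f_r/\partial y_j)$.  By
\eqref{det},
\[
  \delta = u_0\cdots u_a\in\ext^{a+1}V\otimes S_{0,a+1},\qquad
  \delta' = v_0\cdots v_b\in\ext^{b+1}V\otimes S_{b+1,0}.
\]

\begin{lemma}
\label{syllemma}
The elements $\delta$ and $\delta'$ are nonzero, and the product of any
two of $\xi,\delta,\delta'$ is zero.
\end{lemma}

\begin{proof}
By \eqref{jac}, $\delta$ is a factor of $y_bJ\ne0$ and $\delta'$ is a
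factor of $x_0J\ne0$.  Equation \eqref{euler} gives
$\xi\delta = \xi\delta' = 0$, and
$\delta\delta' = u_0\omega v_b = y_bJv_b = 0$.  The order of the factors
affects only the sign.
\end{proof}

For $m\ge0$, multiplication by $\delta$ and $\delta'$ and the transposed
multiplications define
\begin{equation}
\label{sylmaps}
\begin{aligned}
  \delta_m &: \ed(a+1+k)\otimes S_{0,m}\longrightarrow
    \ed(k)\otimes S_{0,m+a+1},\\
  \delta_m^* &: \ed(a+1+k)\otimes S^*_{0,m+a+1}\longrightarrow
    \ed(k)\otimes S^*_{0,m},\\
  \delta'_m &: \ed(b+1+l)\otimes S_{m,0}\longrightarrow
    \ed(l)\otimes S_{m+b+1,0},\\
  \delta^{\prime*}_m &: \ed(b+1+l)\otimes S^*_{m+b+1,0}\longrightarrow
    \ed(l)\otimes S^*_{m,0}.
\end{aligned}
\end{equation}

\subsection{The Main Theorem}
By Lemma~\ref{shape}, the following list covers all diagonal maps that
can be nonzero.

\begin{theorem}[Cox--Materov \cite{CM}]
\label{main}
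The Tate resolution of $\Fc = \nu_*\Oc_X(k,l)$ is isomorphic to the
complex with terms \eqref{terms}, horizontal maps $\partial$, and the
following diagonal maps, defined in \eqref{jab} and \eqref{sylmaps}:
\begin{enumerate}
\item In Type 1, $d^p_{a+b,0} = (-1)^pJ_{k+p+1,l+p+1}$ for all $p$.
\item In Type 2, $d^{p^-}_{a+b,b} = \delta^*_{k-l-b-1}$ and
  $d^{p^+-1}_{b,0} = \delta'_{k-l-b-1}$.
\item In Type 3, $d^{p^-}_{a+b,a} = \delta^{\prime*}_{l-k-a-1}$ and
  $d^{p^+-1}_{a,0} = \delta_{l-k-a-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $D$ be the sum of $\partial$ and the listed maps.  By
Lemmas~\ref{criterion} and~\ref{scalar}, it is enough to show that
$D^2 = 0$ and that $D_{i,j}$ is not null-homotopic for adjacent levels.

\emph{Types 2 and 3.}  Exchanging the factors of $X$ exchanges these
types, so assume Type~2 and let $m = k-l-b-1$.  With the factors $\ed$
omitted, $D$ is the sequence
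\[
  \cdots\xrightarrow{\ \xi\ } S^*_{0,m+a+1}
  \xrightarrow{\ \delta\ } S^*_{0,m}
  \xrightarrow{\ \xi\ }\cdots\xrightarrow{\ \xi\ } S_{m,0}
  \xrightarrow{\ \delta'\ } S_{m+b+1,0}
  \xrightarrow{\ \xi\ }\cdots,
\]
with $m$ arrows between $\delta$ and $\delta'$.  Consider the
$S$-modules $S^*$, $K[\bx]\otimes K[\by]^*$ and $S$, where stars denote
graded duals.  The arrows up to and including $\delta$ are the actions
of their labels on the first module.  Those from $\delta$ to $\delta'$
inclusive are actions on the second, and those from $\delta'$ onward are
actions on the third.  So any two consecutive arrows act within one
module, and their composition is the action of the product of their
labels.  This is zero by $\xi^2 = 0$ and Lemma~\ref{syllemma}.

Each $T^p(\Fc)$ has only one level, so every map $R_i^p\to R_j^p$ with
$i\ne j$ vanishes.  Thus a null-homotopic $D_{i,j}$ would be zero.  But
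$\delta^*_m$ and $\delta'_m$ are nonzero because $\delta$ and $\delta'$
are.

\emph{Type 1.}  Abbreviate $J_{k+p+1,l+p+1}$ to $J_p$.  As in
\eqref{jab}, a map $\Phi$ from a term of $R_n$ to a term of $R_0$ is an
element of $\ext^rV\otimes S\otimes S$ for some $r$.  The composition
rule after \eqref{canonical} and Remark~\ref{sign} give
\begin{equation}
\label{compose}
  \partial\circ\Phi = \Phi\,\xi,\qquad
  \Phi\circ\partial = (-1)^{n+1}\,\Xi\,\Phi = (-1)^{n+1+r}\,\Phi\,\Xi.
\end{equation}
Since $\partial^2 = 0$, only the $(n,0)$ component of $D^{p+1}D^p$ can
be nonzero.  By \eqref{compose} with $r = n+1$, it equals
$(-1)^p(J_p\,\xi-J_{p+1}\,\Xi)$.  Up to sign, this is the part of
$\widetilde J\,(\xi-\Xi)$ of bidegree $(k+p+2,l+p+2)$ in $(\bx,\by)$,
which vanishes by Lemma~\ref{jaclemma}.  Hence $D^2 = 0$.

Now suppose that maps $h^p : R_n^p\to R_0^p$ make $D_{n,0}$
null-homotopic.  By \eqref{compose} with $r = n$, this means that
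\[
  (-1)^pJ_p = h^p\,\xi+h^{p+1}\,\Xi\quad\text{for all } p.
\]
By \eqref{terms}, only finitely many $h^p$ are nonzero.  Multiplying by
$(-1)^p$ and summing over $p$ gives the identity
\begin{equation}
\label{sum}
  \sum_pJ_p = \Big(\sum_p(-1)^ph^p\Big)(\xi-\Xi)
\end{equation}
in $E\otimes S\otimes S$.  Set $\bX = \bx$ and $\bY = \by$.  The right
side becomes $0$.  On the left, $J_{\alpha,\beta}$ becomes
$\binom b\alpha\binom a\beta J$, because
$J(\bx+s\bx,\by+t\by) = (1+s)^b(1+t)^aJ$.  By Vandermonde's identity,
\eqref{sum} becomes
\begin{equation}
\label{binomial}
  0 = \sum_p\binom b{k+p+1}\binom a{a-l-p-1}J = \binom{a+b}{a+k-l}J.
\end{equation}
This is impossible: $J\ne0$, the Type~1 condition says that
$0\le a+k-l\le a+b$, and $K$ has characteristic $0$.
\end{proof}

\begin{remark}
The characteristic of $K$ was used only to contradict \eqref{binomial}.
So Theorem~\ref{main} holds over every field in Types~2 and~3, and it
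holds in Type~1 whenever $\binom{a+b}{a+k-l}\ne0$ in $K$.  Some
restriction is necessary.  For $a = b = 1$ and $k = l = 0$, one computes
$J = \theta\,(y_0v_0-y_1v_1)$ with $\theta = e_{00}e_{11}+e_{01}e_{10}$,
so $J = \theta\xi$ in characteristic $2$.  If $z$ generates $\ed$, then
the minimal generator $(z,z\theta)$ of $T^0(\Fc) = \ed(2)\oplus\ed$ lies
in the kernel of $D^0 = (J,\xi)$.  Since $D$ is minimal, it is not
exact.
\end{remark}

\end{document}
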